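\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Aux}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\UM}{\mathsf{A}}
\newcommand{\EM}{\mathsf{E}}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\FinSat}{\mathrm{FinSat}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\rgt}{\mathrm{right}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\main}{\mathit{main}}
\newcommand{\start}{\mathit{start}}
\newcommand{\num}{\mathit{num}}
\newcommand{\der}{\Rightarrow^{*}}
\newcommand{\SROIQ}{\mathcal{SROIQ}}

\title{Regularity of Role Axioms is Necessary for\\
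Finite Model Reasoning in Graded Hybrid Logic with Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The description logic $\SROIQ$ restricts role inclusion axioms so that the
role chains implying a given role form a regular language. We show that, for
reasoning over finite models, regularity is the exact boundary of decidability.
Let $\R$ be any finite set of converse-free role inclusion axioms. If $\R$ is
regular, it can be added to graded hybrid logic with converse and global
modalities without losing decidability. If it is not, then $\R$, together with
a fixed set of auxiliary axioms of the kind $\SROIQ$ permits, makes finite
satisfiability undecidable. The proof rests on a new regularity criterion for
sentential forms. For arbitrary models we prove undecidability under an
additional hypothesis on $\R$.
\end{abstract}

\section{Introduction}

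Graded hybrid logic extends modal logic by the means to count successors and to
name states. Kaminski, Schneider and Smolka~\cite{KSS11} give a terminating
tableau calculus for this logic with global modalities and three kinds of
assertions about roles: inclusion, reflexivity and transitivity. Their calculus
yields a finite model for every satisfiable input. Each of the three assertions
says that a certain path implies an edge. The general assertion of this kind is
a \emph{role axiom} $s_1\cdots s_n\sqsubseteq r$, and a finite set of role
axioms is an \emph{RBox}. We ask which RBoxes can be admitted without losing
decidability.

The established answer is a sufficient condition. An RBox can be read as a
context-free grammar~\cite{FP88}, and it is called \emph{regular} if every role
generates a regular set of sentential forms. Regular RBoxes can be compiled away
with finite automata~\cite{Demri01,DN05,Kazakov08}. The syntactic restrictions
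of $\mathcal{RIQ}$~\cite{HS04} and of $\SROIQ$~\cite{HKS06}, the logic behind
OWL~2, are designed to guarantee regularity. Kazakov~\cite{Kazakov10} relaxes
them so that every regular compositional property of roles can be represented.

To our knowledge, it has not been determined whether one can go beyond
regularity. The known undecidability proofs~\cite{BGM98,HS04} choose RBoxes that
suit an encoding, and say nothing about an arbitrary non-regular RBox. In weak
logics, regularity is in fact not necessary. The axiom $cad\sqsubseteq a$
generates a visibly pushdown language, so basic modal logic over it is decidable
by a result of L\"oding, Lutz and Serre~\cite{LLS07}. On the other hand,
Bednarczyk~\cite{Bednarczyk24} shows that nominals make dynamic logic with the
particular program $\{r^ns^n\mid n\ge0\}$ undecidable.

We settle the question for finite satisfiability in graded hybrid logic with
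converse, which is the modal core of $\SROIQ$. \emph{Every} non-regular RBox
without converse roles makes this problem undecidable, once it is combined with
auxiliary axioms that $\SROIQ$ already permits. Such axioms are harmless for
regular RBoxes. So no admissibility condition that tolerates them can let in
even one non-regular converse-free RBox and keep finite satisfiability
decidable.

The difficulty is that role axioms give only a one-sided hold on their
languages. A box $[r]\varphi$ constrains all paths whose label is generated by
$r$. A diamond $\dm r\varphi$ does not call for a long path, since a single
$r$-edge will do. Thus formulas can only assert that words are \emph{not}
generated. This rules out arguments that use a non-regular language together
with its complement, such as that of Zetzsche, Kuske and Lohrey~\cite{ZKL17}.
The reduction of $\{0^n1^n\}$ to every non-regular deterministic context-free
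language by Jan\v{c}ar and \v{S}\'{\i}ma~\cite{JS21} is not available either,
since our languages need not be deterministic.

Our main tool is a regularity criterion, related in spirit to the block pumping
criterion of Ehrenfeucht, Parikh and Rozenberg~\cite{EPR81}. We show that every
non-regular RBox has arbitrarily large \emph{triangles}: sequences of pairs
$(u_i,v_i)$ such that a role $a$ generates every word $u_ibv_i$, but no word
$u_ibv_j$ with $i<j$. The corresponding statement for context-free languages in
general is false. The positive half of a triangle can be certified by writing
derivations into the model, and the negative half by a box. This lets a formula
say that a transitive role has no loops. We then simulate counter machines. That
such a loop check is fatal for finite models with nominals, converse and
functionality is an idea of Rudolph~\cite{Rudolph16}, who obtains the check from
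a conjunctive query.

The dichotomy concerns finite models. For arbitrary models we prove less, namely
undecidability for RBoxes with what we call a tight loop. Our lower bounds use
converse roles in formulas and auxiliary axioms, which the logic of~\cite{KSS11}
does not have.

We first define the logic, state the dichotomy and recall its decidable half. We
then prove the regularity criterion, and use it to obtain the undecidable half.
Finally, we turn to arbitrary models.

\section{Graded Hybrid Logic with Converse and Role Axioms}

\subsection{Formulas}
We assume infinitely many variables $p$, nominals $o$ and role names. A
\emph{role} is a role name $r$ or its converse $r^-$, and $(r^-)^-=r$. Formulas
are in negation normal form:
\[
\varphi::=\top\mid\bot\mid p\mid\neg p\mid o\mid\neg o\mid\varphi\land\varphi\mid
\varphi\lor\varphi\mid\dm r_n\varphi\mid[r]_n\varphi\mid\EM_n\varphi\mid\UM_n\varphi
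\]
An \emph{interpretation} consists of a nonempty set of states. It assigns a set
of states to each variable, a single state to each nominal, and a set of edges
to each role name. The edges of $r^-$ are those of $r$ reversed. Grades are read
as in~\cite{KSS11}. So $\dm r_n\varphi$ says that more than $n$ of the
$r$-successors satisfy $\varphi$, and $[r]_n\varphi$ says that at most $n$ of
them violate $\varphi$. The modalities $\EM_n$ and $\UM_n$ say the same about
the set of all states. We omit the grade $0$ and use implication as an
abbreviation. Note that $\UM[r]_1\bot$ makes $r$ a partial function.

\subsection{Role Axioms}
A \emph{path} with label $s_1\cdots s_n$ is a sequence of states
$x_0,\dots,x_n$ in which each $(x_{i-1},x_i)$ is an $s_i$-edge. A \emph{role
axiom} has the form $s_1\cdots s_n\sqsubseteq r$, where $n\ge0$, the $s_i$ are
roles and $r$ is a role name. It holds if $(x_0,x_n)$ is an $r$-edge for every
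such path. Reflexivity is $\varepsilon\sqsubseteq r$ and transitivity is
$rr\sqsubseteq r$. An RBox is \emph{forward} if it contains no converse roles.

Each axiom $s_1\cdots s_n\sqsubseteq r$ of an RBox $\R$ gives the \emph{rules}
$r\to s_1\cdots s_n$ and $r^-\to s_n^-\cdots s_1^-$. We write $x\der w$ if the
rules rewrite the word $x$ into $w$ in zero or more steps, and put
$L_\R(x):=\{w\mid x\der w\}$. There is no distinction between terminals and
nonterminals. The RBox is \emph{regular} if $L_\R(r)$ is regular for every role
$r$. The following facts are standard. The first is shown by induction on
derivations, and the second holds because
$L_\R(s_1)\cdots L_\R(s_n)\subseteq L_\R(r)$ for every rule
$r\to s_1\cdots s_n$.

\begin{lem}\label{lem:closure}
Let $\I$ be an interpretation.
\begin{enumerate}
\item If $\I$ satisfies $\R$, then the ends of every path with a label in
$L_\R(r)$ form an $r$-edge.
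\item If we reinterpret every role $r$ as the set of pairs of ends of such paths,
we obtain an interpretation that satisfies $\R$. We call it the
\emph{$\R$-closure} of $\I$.\qed
\end{enumerate}
\end{lem}

A role $r$ is \emph{simple} if all words in $L_\R(r)$ have length at most one.
As usual, boxes $[r]_n$ with $n>0$ are allowed for simple roles only. The
problem $\Sat(\R)$ asks whether a given formula is true at some state of an
interpretation that satisfies $\R$. The problem $\FinSat(\R)$ asks the same
about finite interpretations.

An RBox is \emph{ordered} if there is a strict order on role names such that
each axiom has one of the forms
\[
rr\sqsubseteq r,\qquad w\sqsubseteq r,\qquad wr\sqsubseteq r,\qquad rw\sqsubseteq r,
\]
where all role names in $w$ are smaller than $r$. Ordered RBoxes are permitted
in $\SROIQ$ and are regular~\cite{HS04,HKS06}.

\subsection{The Dichotomy}
An ontology that is allowed to contain $\R$ may also introduce new roles and
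relate them to the roles of $\R$. We need only the most innocuous way of doing
so. An RBox $\Aux$ is \emph{auxiliary for $\R$} if it is regular and no role
name of $\R$ occurs on the left-hand side of an axiom of $\Aux$. So $\Aux$ may
contribute edges to the roles of $\R$, but it never uses such edges.

\begin{thm}[Dichotomy]\label{thm:main}
Let $\R$ be a forward RBox.
\begin{enumerate}
\item If $\R$ is regular, then $\FinSat(\R\cup\Aux)$ and $\Sat(\R\cup\Aux)$ are
in \textsc{NExpTime} for every auxiliary RBox $\Aux$.
\item If $\R$ is not regular, then there is an ordered auxiliary RBox $\Aux$
such that $\FinSat(\R\cup\Aux)$ is $\Sigma^0_1$-complete. Hardness holds for
formulas with one nominal that use positive grades only to make two simple roles
functional.
\end{enumerate}
\end{thm}

The first part is known in substance~\cite{DN05,Kazakov08}. We recall the
argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
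A rule of $\Aux$ produces no role to which a rule of $\R$ applies. Hence
$L_{\R\cup\Aux}(r)$ arises from $L_\R(r)$ by substituting $L_\Aux(s)$ for each
letter $s$. So $\R\cup\Aux$ is regular. Write $L(r)$ for its languages and fix
finite automata for them.

Given a formula, replace each subformula $[r]\psi$ with non-simple $r$ by a new
variable $X_{q_0}$, working from the inside out. Here $q_0$ is the initial state
of a private copy of the automaton for $L(r)$. Add the conjunct
$\UM(X_q\to[s]X_{q'})$ for each transition from $q$ to $q'$ on $s$, and
$\UM(X_q\to\psi')$ for each final $q$, where $\psi'$ is the rewritten $\psi$.
Replace the RBox by the constraints $w\sqsubseteq r$ for simple $r$ and
$w\in L(r)$.

A model of the original problem becomes a model of the new one if we let $X_q$
hold where all paths accepted from $q$ end in $\psi$. Conversely, take the
$(\R\cup\Aux)$-closure of a model of the new problem. Simple roles are
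unchanged, the other roles grow, and the new conjuncts control all their edges.
By induction, every subformula holds wherever its rewritten version held.
Neither direction changes the set of states. The new problem translates in
polynomial time into two-variable logic with counting. For that logic,
satisfiability and finite satisfiability are in
\textsc{NExpTime}~\cite{PH05}.
\end{proof}

\section{A Criterion for Regularity}\label{sec:criterion}

From now on, $\R$ is a forward RBox and $\Sigma$ is the set of its role names.
We write $L(x)$ for $L_\R(x)$.

\subsection{Triangles}
For $a,b\in\Sigma$ let
\[
P(a,b):=\{(u,v)\in\Sigma^*\times\Sigma^*\mid a\der ubv\}.
\]
These relations compose: if $(u,v)\in P(a,b)$ and $(u',v')\in P(b,c)$, then
$(uu',v'v)\in P(a,c)$. Following a derivation tree from its root to the
displayed leaf gives the next lemma.

\begin{lem}[Spines]\label{lem:spine}
We have $(u,v)\in P(a,b)$ if and only if, for some $n\ge0$, there are rules
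$a_{i-1}\to x_ia_iy_i$ $(1\le i\le n)$ with $a_0=a$ and $a_n=b$, and
factorizations $u=u_1\cdots u_n$ and $v=v_n\cdots v_1$ with $u_i\in L(x_i)$ and
$v_i\in L(y_i)$.\qed
\end{lem}

A \emph{triangle} of size $h$ in $P(a,b)$ is a sequence
$(u_1,v_1),\dots,(u_h,v_h)$ of members of $P(a,b)$ such that
$(u_i,v_j)\notin P(a,b)$ whenever $i<j$. Nothing is required for $i>j$. The
notion is symmetric in the two components, as one sees by reversing the
sequence.

\begin{exa}
For $\{cad\sqsubseteq a\}$, the pairs $(c^i,d^i)$ form triangles in any order.
If we add $ad\sqsubseteq a$, then $P(a,a)=\{(c^i,d^j)\mid i\le j\}$, and the
same pairs form triangles when listed in decreasing order. If we add
$ca\sqsubseteq a$ as well, then $P(a,a)=c^*\times d^*$. The RBox is now regular,
and $P(a,a)$ has no triangle of size two.
\end{exa}

\begin{thm}[Triangles]\label{thm:triangles}
A forward RBox is regular if and only if the sizes of the triangles in its
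relations $P(a,b)$ are bounded.
\end{thm}

The theorem depends on looking at all sentential forms of all roles. Consider
the non-regular context-free language $\{c^id^j\mid i\ne j\}$. Its triangles of
prefixes and suffixes have bounded size. Indeed, it is the support of the
rational series $c^id^j\mapsto i-j$, and a triangle yields a nonsingular
submatrix of the Hankel matrix of this series, which has finite rank. The
nonterminal that pairs $c$ with $d$ is hidden in the language, but an RBox
exposes it.

For the next two subsections we assume that \emph{no relation $P(a,b)$ has a
triangle of size $h$}. We will show that membership in $P(a,b)$ depends only on
a bounded amount of information about each component.

\subsection{Types}
The \emph{sections} of a word $z$ are the sets $\{v\mid(z,v)\in P(a,b)\}$ and
$\{u\mid(u,z)\in P(a,b)\}$ for $a,b\in\Sigma$. We define equivalence relations
$\approx_0,\approx_1,\dots$ on $\Sigma^*$.
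\begin{itemize}
\item $w\approx_0w'$ if $w$ and $w'$ belong to the same sets among
$\{\varepsilon\}$ and the sets $L(x)$, where $x$ is a factor of the right-hand
side of a rule.
\item $w\approx_{d+1}w'$ if the following three conditions hold. First,
$w\approx_dw'$. Second, $w$ and $w'$ belong to the same sections of words of
length at most $d$. Third, for every factorization $w=w_1w_2$ there is a
factorization $w'=w_1'w_2'$ with $w_1\approx_dw_1'$ and $w_2\approx_dw_2'$, and
vice versa.
\end{itemize}
By induction, each $\approx_d$ has finitely many classes. A \emph{type} is a
sequence $\alpha=(\alpha_0\supseteq\alpha_1\supseteq\cdots)$ in which $\alpha_d$
is a class of $\approx_d$. Every word determines a type. A sequence of types or
words \emph{converges} to $\alpha$ if, for every $d$, its $d$-th components are
eventually equal to $\alpha_d$. By K\"onig's lemma, every sequence has a
convergent subsequence.

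Fix $c\in\Sigma$. For $a\in\Sigma$ and types $\alpha,\beta$, we call
$(a,\alpha,\beta)$ \emph{$d$-plausible} if $P(a,c)$ meets
$\alpha_d\times\beta_d$. This property becomes stronger as $d$ grows. The triple
is \emph{plausible} if it is $d$-plausible for all $d$.

The next lemma says that plausibility survives small changes to one of the two
types. It is an elementary instance of the use of chain conditions in stability
theory~\cite{PS84}.

\begin{lem}\label{lem:open}
Let $(a,\alpha,\beta)$ be plausible. There is an $e$ such that
$(a,\alpha,\beta')$ is plausible whenever $\beta'_e=\beta_e$, and
$(a,\alpha',\beta)$ is plausible whenever $\alpha'_e=\alpha_e$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $\beta'$. Write $P$ for $P(a,c)$, and let
\[
V_d:=\{v\mid(u,v)\in P\text{ for some }u\in\alpha_d\}.
\]
Then $V_0\supseteq V_1\supseteq\cdots$. Suppose $V_{d_i}\ne V_{d_i+1}$ for
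$d_1<\dots<d_h$. Choose $v_i\in V_{d_i}\setminus V_{d_i+1}$ and
$u_i\in\alpha_{d_i}$ with $(u_i,v_i)\in P$. For $j>i$ we have
$u_j\in\alpha_{d_i+1}$, and so $(u_j,v_i)\notin P$. In reverse order, these
pairs form a triangle of size $h$, which is impossible. Hence the sets $V_d$ are
eventually equal to one set $V$.

The set $V$ is a union of sections $\{v\mid(u,v)\in P\}$. Fewer than $h$ of them
suffice. Otherwise we could pick $h$ of them in turn, each containing a word
that the earlier ones miss, and this would again give a triangle. Therefore $V$
is a union of classes of $\approx_e$ for some $e$.

Now $(a,\alpha,\beta')$ is plausible if and only if $\beta'_d$ meets $V_d$ for
all $d$. This is the case if and only if $\beta'_e\subseteq V$.
\end{proof}

\subsection{Goals}
A \emph{goal} is a triple $(a,u,v)$ with $a\in\Sigma$ and $u,v\in\Sigma^*$. Its
\emph{length} is $|u|+|v|$. It is \emph{solvable} if $(u,v)\in P(a,c)$, and
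\emph{$d$-plausible} if it is so when $u$ and $v$ are replaced by their types.
We say that $(a,u,v)$ \emph{reduces} to $(b,u',v')$ if
\[
u=\hat uu'\quad\text{and}\quad v=v'\hat v\quad\text{for some }(\hat u,\hat v)\in P(a,b).
\]
Reduction is reflexive and transitive. An unsolvable goal reduces only to
unsolvable goals.

\begin{lem}\label{lem:step}
Every unsolvable $(d+1)$-plausible goal reduces to a shorter $d$-plausible goal.
\end{lem}

\begin{proof}
Let $(a,u,v)$ be the goal. Choose $(\bar u,\bar v)\in P(a,c)$ with
$\bar u\approx_{d+1}u$ and $\bar v\approx_{d+1}v$. If $\bar u$ and $\bar v$ were
both empty, then so would be $u$ and $v$, and the goal would be solvable. So,
applying Lemma~\ref{lem:spine} to $(\bar u,\bar v)$, there is a first step $i$
with $\bar u_i\bar v_i\ne\varepsilon$. Then
$(\varepsilon,\varepsilon)\in P(a,a_{i-1})$. Moreover, $\bar u=\bar u_i\bar u'$
and $\bar v=\bar v'\bar v_i$ for some $(\bar u',\bar v')\in P(a_i,c)$.

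By the definition of $\approx_{d+1}$, there are factorizations $u=\hat uu'$ and
$v=v'\hat v$ with $\hat u\approx_d\bar u_i$, $u'\approx_d\bar u'$,
$v'\approx_d\bar v'$ and $\hat v\approx_d\bar v_i$. By the definition of
$\approx_0$, we have $\hat u\in L(x_i)$, $\hat v\in L(y_i)$ and
$\hat u\hat v\ne\varepsilon$. Hence $(\hat u,\hat v)\in P(a,a_i)$. So
$(a,u,v)$ reduces to $(a_i,u',v')$, which is shorter and $d$-plausible.
\end{proof}

We come to the central step. Starting from a very plausible but unsolvable goal,
we reduce it as far as each level of plausibility allows. We then combine the
left word of one of the resulting goals with the right word of another. The
absence of triangles is used twice: it makes the mixed goal plausible, and it
makes the mixed goal reachable.

\begin{lem}\label{lem:descent}
There is an $n$ such that every $n$-plausible goal is solvable.
\end{lem}

\begin{proof}
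Suppose not. For every $n$ we define goals $G^n_n,G^n_{n-1},\dots,G^n_0$. Let
$G^n_n$ be a shortest unsolvable $n$-plausible goal. For $k<n$, let $G^n_k$ be a
shortest $k$-plausible goal to which $G^n_{k+1}$ reduces. All these goals are
unsolvable. By Lemma~\ref{lem:step}, $G^n_k$ is shorter than $G^n_{k+1}$. By
minimality and transitivity,
\begin{equation}\label{eq:minimal}
G^n_k\text{ reduces to no shorter $k$-plausible goal.}
\end{equation}
Write $G^n_k=(a^n_k,u^n_k,v^n_k)$.

We first let $n$ grow. A diagonal argument gives an infinite set $N$ such that,
for every $k$ and for $n$ ranging over $N$, the letter $a^n_k$ is eventually a
constant $a_k$, and the words $u^n_k$ and $v^n_k$ converge to types $\alpha^k$
and $\beta^k$. The triple $(a_k,\alpha^k,\beta^k)$ is $k$-plausible.

Next we let $k$ grow. Choose an infinite set $K$ on which $a_k$ is a constant
$a$, and along which $\alpha^k$ and $\beta^k$ converge to types $\alpha$ and
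$\beta$. Then $(a,\alpha,\beta)$ is plausible. Indeed, given $d$, some
$k\ge d$ in $K$ has $\alpha^k_d=\alpha_d$ and $\beta^k_d=\beta_d$.

By Lemma~\ref{lem:open}, $(a,\alpha^k,\beta)$ is plausible for all but finitely
many $k\in K$. For each such $k$, the same lemma shows that
$(a,\alpha^k,\beta^l)$ is plausible for all but finitely many $l\in K$. So we
can choose $k_1<\dots<k_h$ in $K$, one after the other, such that
$(a,\alpha^{k_i},\beta^{k_j})$ is plausible for all $i<j$.

Let $m:=k_h+1$. Choose $n\in N$ with $n\ge m$ so large that $a^n_{k_i}=a$,
$u^n_{k_i}\in\alpha^{k_i}_m$ and $v^n_{k_i}\in\beta^{k_i}_m$ for all $i$. Then
for all $i<j$ the mixed goal
\[
M_{ij}:=(a,\,u^n_{k_i},\,v^n_{k_j})
\]
is $m$-plausible. Since $u^n_{k_i}$ is a suffix of $u^n_{k_j}$, the goal
$M_{ij}$ is no longer than $G^n_{k_j}$. Hence it is shorter than $G^n_m$.

Let $G^n_m=(b,u,v)$. This goal reduces to each $G^n_{k_i}$. So
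$u=\hat u_iu^n_{k_i}$ and $v=v^n_{k_i}\hat v_i$ with
$(\hat u_i,\hat v_i)\in P(b,a)$. These $h$ pairs do not form a triangle. Hence
$(\hat u_i,\hat v_j)\in P(b,a)$ for some $i<j$. But then $G^n_m$ reduces to
$M_{ij}$, contradicting~\eqref{eq:minimal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
In a triangle of $P(a,b)$, the words $u_i$ have pairwise different residuals in
$L(a)$, since $bv_j$ separates $u_j$ from $u_i$ for $i<j$. So a regular RBox has
triangles of bounded size.

Conversely, let the sizes be bounded. Apply Lemma~\ref{lem:descent} to each
$c\in\Sigma$, and let $n$ be the largest of the resulting numbers. If
$u\approx_nu'$, then for all $a$, $c$ and $v$ we have $ucv\in L(a)$ if and only
if $u'cv\in L(a)$. So the residual of $L(a)$ at $u$ is determined by the
$\approx_n$-class of $u$ and by whether $u\in L(a)$. By the Myhill--Nerode
theorem, $L(a)$ is regular. So is $L(a^-)$, which is its mirror image with
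converse letters.
\end{proof}

\section{Undecidability over Finite Models}\label{sec:finite}

Let $\R$ be non-regular. By Theorem~\ref{thm:triangles}, and since $\Sigma$ is
finite, we can fix $a,b\in\Sigma$ such that $P(a,b)$ has triangles of every
size. All role names introduced below are new.

We first use $\R$ to say that a role $t$ has no loops. Every relevant state $x$
will hold a \emph{ticket}, which records a derivation $a\der u_xbv_x$. Whenever
$(x,y)$ is a $t$-edge, we demand that $a$ does not derive $u_xbv_y$. A loop
clearly violates the demand. On the other hand, a large triangle supplies valid
tickets for any finite strict order.

\subsection{Tickets}
Let $\Gamma:=\Sigma\times\{\Ls,\Rs\}$. We call the second component of a letter
its \emph{side}. For $\tau\in\Gamma^*$, let $\lft(\tau)\in\Sigma^*$ list the
letters of side $\Ls$ in their order in $\tau$. Let $\rgt(\tau)\in\Sigma^*$ list
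the letters of side $\Rs$ in reverse order.

The \emph{code} of a step $a_{i-1}\to x_ia_iy_i$ is the word $x_i$ marked with
$\Ls$, followed by the reverse of $y_i$ marked with $\Rs$. A \emph{ticket} is
the concatenation of the codes of a sequence of such steps that leads from
$a_0=a$ to $a_n=b$. For this ticket $\tau$ we have $\lft(\tau)=x_1\cdots x_n$
and $\rgt(\tau)=y_n\cdots y_1$. The tickets form a regular language. We fix a
finite automaton for it that has no $\varepsilon$-transitions.

\begin{lem}\label{lem:tickets}
Every ticket $\tau$ satisfies $\lft(\tau)\,b\,\rgt(\tau)\in L(a)$. For every $h$
there are tickets $\tau_1,\dots,\tau_h$ such that
$\lft(\tau_i)\,b\,\rgt(\tau_j)\notin L(a)$ for all $i<j$.
\end{lem}

\begin{proof}
The first claim is immediate. For the second, take a triangle $(u_i,v_i)$ of
size $h$ in $P(a,b)$. Lemma~\ref{lem:spine} gives tickets $\tau_i$ with
$\lft(\tau_i)\der u_i$ and $\rgt(\tau_i)\der v_i$. If $a$ derived
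$\lft(\tau_i)\,b\,\rgt(\tau_j)$, then it would also derive $u_ibv_j$.
\end{proof}

\subsection{Reading Tickets}
We use a role $g_\gamma$ for each $\gamma\in\Gamma$. A path \emph{spells}
$\gamma_1\cdots\gamma_n$ if its label is $g_{\gamma_1}\cdots g_{\gamma_n}$. Each
state on such a path will have a left and a right copy, reached by the roles
$e_\Ls$ and $e_\Rs$. The two words of a ticket are read on these separate
copies, so that no path can mix them.

Let $\Aux_1$ consist of the following axioms, for all $c\in\Sigma$ and all
$\gamma,\gamma'\in\Gamma$ of opposite sides:
\begin{gather}
g_\gamma\sqsubseteq g\qquad g_\gamma\sqsubseteq k_\gamma\qquad
g_{\gamma'}\,k_\gamma\sqsubseteq k_\gamma \label{ax:skip}\\
t\sqsubseteq m\qquad g_{(c,\Rs)}\,m\sqsubseteq m\qquad
m\,g_{(c,\Ls)}^-\sqsubseteq m \label{ax:middle}\\
e_\Ls^-\,k_{(c,\Ls)}\,e_\Ls\sqsubseteq c\qquad
e_\Ls^-\,m\,e_\Rs\sqsubseteq b\qquad
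e_\Rs^-\,k_{(c,\Rs)}^-\,e_\Rs\sqsubseteq c \label{ax:read}
\end{gather}
The role $k_\gamma$ skips letters of the other side and then reads $\gamma$. The
role $m$ skips letters of side $\Rs$, crosses a $t$-edge, and skips letters of
side $\Ls$ backwards. We call the edges produced by the three axioms
in~\eqref{ax:read} \emph{left}, \emph{middle} and \emph{right} edges.

A \emph{link} from $w$ to $w'$ consists of a path from $w$ to a state $x$
spelling some $\tau$, a path from $w'$ to a state $y$ spelling some $\tau'$, and
a $t$-edge $(x,y)$. Its \emph{word} is $\lft(\tau)\,b\,\rgt(\tau')$.

\begin{lem}[Reading]\label{lem:reading}
Let $\I$ satisfy $\Aux_1$.
\begin{enumerate}
\item Consider a link from $w$ to $w'$ all of whose states have an
$e_\Ls$-successor and an $e_\Rs$-successor. Then its word is the label of a path
from an $e_\Ls$-successor of $w$ to an $e_\Rs$-successor of $w'$.
\item Suppose that $e_\Ls$ and $e_\Rs$ are injective partial functions with
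disjoint ranges, and that $k_\gamma$, $m$ and the roles in $\Sigma$ have only
the edges required by $\Aux_1$. Then the label of every path over $\Sigma$ from
$e_\Ls(w)$ to $e_\Rs(w')$ is the word of a link from $w$ to $w'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose one left and one right copy for each state of the link. Cut the first
path after each letter of side $\Ls$. By~\eqref{ax:skip}, a piece that ends in
$(c,\Ls)$ gives a $k_{(c,\Ls)}$-edge, and hence a left edge labelled $c$ between
the left copies of its ends. Cut the second path after each letter of side
$\Rs$. In the same way, its pieces give right edges, which point towards $w'$.
What remains of the first path has only letters of side $\Rs$, and what remains
of the second has only letters of side $\Ls$. By~\eqref{ax:middle}, these
remainders and the $t$-edge give an $m$-edge, and hence a middle edge. Together,
these edges form the required path.

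(2) Left edges stay in the range of $e_\Ls$, right edges stay in the range of
$e_\Rs$, and middle edges lead from the former to the latter. So the path
consists of left edges, one middle edge, and right edges. By minimality, each
edge comes from pieces of the shape described in (1). By injectivity, the pieces
for consecutive edges meet in the same state. So they assemble into a link, and
its word is the label of the path.
\end{proof}

\subsection{Excluding Loops}
We use variables $\main$ and $\start$, and a variable for each state $q$ of the
ticket automaton. Let $\iota_q$ be $\start$ if $q$ is initial, and $\bot$
otherwise. Let $\Theta$ be the conjunction of the following formulas, with one
instance of~\eqref{f:ticket} for each $q$:
\begin{gather}
\UM[g]_1\bot \label{f:fun}\\
\UM\Big(\main\to[g]\bot\land\bigvee_{q\text{ final}}q\Big) \label{f:main}\\
\UM\Big(q\to\dm{e_\Ls}\top\land\dm{e_\Rs}\top\land
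  \big(\iota_q\lor\bigvee_{q'\xrightarrow{\gamma}q}\dm{g_\gamma^-}q'\big)\Big)
  \label{f:ticket}\\
\UM\big(\start\to[e_\Ls][a][e_\Rs^-]\neg\start\big) \label{f:test}
\end{gather}

\begin{lem}[Soundness]\label{lem:sound}
In a finite model of $\R\cup\Aux_1$ and $\Theta$, no state satisfying $\main$
has a $t$-loop.
\end{lem}

\begin{proof}
Let $x$ satisfy $\main$. Using \eqref{f:main} and \eqref{f:ticket}, we follow a
run of the automaton backwards from a final state. This gives states
$x=x_0,x_1,\dots$ with a $g$-edge from $x_{i+1}$ to $x_i$. We stop when the
disjunct $\iota_q$ holds. The role $g$ is a partial function that is undefined
at $x_0$. So $g$ can be applied to $x_i$ exactly $i$ times, and the states $x_i$
are pairwise distinct. Since the model is finite, the process stops. Thus some
ticket $\tau$ is spelled by a path to $x$ from a state $w$ satisfying $\start$.
All states on this path have both copies.

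A $t$-loop at $x$ would give a link from $w$ to $w$ with the word
$\lft(\tau)\,b\,\rgt(\tau)$, which lies in $L(a)$. By
Lemmas~\ref{lem:reading}(1) and~\ref{lem:closure}(1), there would be an $a$-edge
from a left copy of $w$ to a right copy of $w$. This
contradicts~\eqref{f:test}.
\end{proof}

\begin{lem}[Completeness]\label{lem:complete}
Let $\I$ be a finite interpretation in which $\main$ holds everywhere and $t$ is
a strict partial order. Then $\I$ can be turned into a finite model of
$\R\cup\Aux_1$ and $\Theta$ by adding states and reinterpreting only the roles
in $\Sigma$ and the symbols $g$, $g_\gamma$, $k_\gamma$, $m$, $e_\Ls$, $e_\Rs$,
$q$ and $\start$.
\end{lem}

\begin{proof}
List the states of $\I$ as $x_1,\dots,x_h$ in such a way that every $t$-edge
$(x_i,x_j)$ has $i<j$. Take tickets $\tau_1,\dots,\tau_h$ from
Lemma~\ref{lem:tickets}. For each $i$, add a path that spells $\tau_i$, ends in
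$x_i$, and otherwise consists of new states. Label it with an accepting run of
the automaton, and let $\start$ hold at its first state $w_i$ only. Give every
state on these paths a new $e_\Ls$-successor and a new $e_\Rs$-successor. Let
$g$, $k_\gamma$, $m$ and the roles in $\Sigma$ have just the edges required by
$\Aux_1$. Finally, take the $\R$-closure. It only enlarges roles in $\Sigma$,
and therefore preserves $\Aux_1$.

Formulas \eqref{f:fun}--\eqref{f:ticket} hold by construction. Suppose
that~\eqref{f:test} fails. Then, before the closure, some path with a label in
$L(a)$ leads from $e_\Ls(w_i)$ to $e_\Rs(w_j)$. By Lemma~\ref{lem:reading}(2),
its label is the word of a link from $w_i$ to $w_j$. Only the states
$x_1,\dots,x_h$ have $t$-edges. So the link uses the $t$-edge $(x_i,x_j)$, and
its word is $\lft(\tau_i)\,b\,\rgt(\tau_j)$ with $i<j$. This contradicts the
choice of the tickets.
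\end{proof}

\subsection{Counter Machines}
A \emph{two-counter machine} $M$ has finitely many control states, including an
initial state $z_0$ and a halting state. For every non-halting state $z$ and
every outcome of testing the two counters for zero, it has one instruction. The
instruction gives a next state $z'$ and a vector $\delta\in\{-1,0,1\}^2$ that is
added to the counters. It never decrements a counter that is zero. Whether $M$
halts when started in $z_0$ with both counters zero is a $\Sigma^0_1$-complete
problem~\cite{Minsky67}.

We represent numbers by the states on an $s$-path that starts at a nominal $o$.
A configuration points to the values of its counters by roles $v_1$ and $v_2$,
and to the next configuration by a role $n_\delta$. The role $t$ collects claims
that one number is smaller than another. Let $\Aux_2$ consist of the following
axioms, for all $\delta$ and for $i\in\{1,2\}$:
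\begin{gather}
s\sqsubseteq t\qquad n_\delta\sqsubseteq t\qquad tt\sqsubseteq t \label{ax:order}\\
v_i^-\,n_\delta\,v_i\,s^{1-\delta_i}\sqsubseteq t\qquad
v_i^-\,n_\delta^-\,v_i\,s^{1+\delta_i}\sqsubseteq t \label{ax:compare}
\end{gather}
Here $s^j$ is the word consisting of $j$ letters $s$. The RBox
$\Aux:=\Aux_1\cup\Aux_2$ does not depend on $M$. It is ordered: put the roles
$g_\gamma$, $e_\Ls$, $e_\Rs$, $s$, $v_i$, $n_\delta$ first, then $g$, $k_\gamma$
and $t$, then $m$, and the roles in $\Sigma$ last. It is auxiliary for $\R$, and
the roles $g$ and $s$ are simple in $\R\cup\Aux$.

We use a variable $\num$ and a variable for each control state. Let $\Phi_M$ be
the conjunction of the following formulas:
\begin{gather}
\UM[s]_1\bot \label{m:fun}\\
\EM\big(z_0\land[v_1]o\land[v_2]o\big) \label{m:init}\\
\UM\big(\num\to\main\land(o\lor\dm{s^-}\num)\big) \label{m:num}\\
\UM\Big(z\to\main\land\bigwedge_{i=1,2}
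  \big(\dm{v_i}\top\land[v_i](\num\land\dm s\dm s\top)\big)\Big) \label{m:conf}\\
\UM\big(z\land\dm{v_1}\zeta_1\land\dm{v_2}\zeta_2\to\dm{n_\delta}z'\big) \label{m:step}
\end{gather}
There is an instance of~\eqref{m:conf} for each control state, and an instance
of~\eqref{m:step} for each instruction. In the latter, $\zeta_i$ is $o$ if the
instruction is for the case that counter $i$ is zero, and $\neg o$ otherwise.

\begin{prop}\label{prop:reduction}
$M$ halts if and only if $\Theta\land\Phi_M$ has a finite model that satisfies
$\R\cup\Aux$.
\end{prop}

\begin{proof}
Suppose $M$ halts, and let $K$ be the largest counter value in its run. Take
states $o=o_0,\dots,o_{K+2}$ that satisfy $\num$ and form an $s$-path. Take
further states $y_0,\dots,y_N$ for the configurations of the run, each labelled
with its control state. Let $v_i$ lead from $y_k$ to $o_j$, where $j$ is the
value of counter $i$. Let $n_\delta$ lead from $y_k$ to $y_{k+1}$, where $\delta$
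is the vector used in that step. Let $\main$ hold everywhere, and let $t$ be the
union of the two strict orders $o_0<o_1<\cdots$ and $y_0<y_1<\cdots$. Every path
described in~\eqref{ax:compare} leads from some $o_j$ to $o_{j+1}$. So $\Aux_2$
and $\Phi_M$ hold. Now apply Lemma~\ref{lem:complete}. The states it adds
satisfy neither $\num$ nor a control state and have no edges of the roles in
$\Aux_2$. So $\Aux_2$ and $\Phi_M$ remain true.

Conversely, take a finite model. The role $t$ is transitive, and by
Lemma~\ref{lem:sound} it has no loop at a state satisfying $\main$. Let $o_j$ be
the result of applying the partial function $s$ to $o$ exactly $j$ times, if it
exists.

Consider a state $x$ satisfying $\num$. By~\eqref{m:num}, we can walk backwards
from $x$ along $s$ through states satisfying $\num$ until we meet $o$. The walk
cannot repeat a state, since this would give a $t$-loop. So it ends, and
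$x=o_j$ for some $j$. For the same reason $j$ is unique, and we call it
$\val(x)$. In particular, $\val(x)=0$ if and only if $x=o$. Moreover,
\begin{equation}\label{eq:less}
\text{if $x$ satisfies $\num$ and $(x,o_k)$ is a $t$-edge, then }\val(x)<k.
\end{equation}
Otherwise an $s$-path, possibly empty, leads from $o_k$ back to $x$, and we
again obtain a $t$-loop.

We now find states $y_0,y_1,\dots$ for the configurations in the run of $M$. The
state $y_k$ satisfies the $k$-th control state, and all its $v_i$-successors
have the $k$-th value of counter $i$ as their value. Formula~\eqref{m:init}
gives $y_0$. Suppose $y_k$ represents a non-halting configuration. By
\eqref{m:conf} and \eqref{m:step}, it has an $n_\delta$-successor $y_{k+1}$
satisfying $z'$, where $\delta$ and $z'$ come from the correct instruction.

Let $o_j$ be a $v_i$-successor of $y_k$, and let $o_{j'}$ be any $v_i$-successor
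of $y_{k+1}$. By~\eqref{m:conf}, the states $o_{j+2}$ and $o_{j'+2}$ exist.
By~\eqref{ax:compare}, both $(o_j,o_{j'+1-\delta_i})$ and
$(o_{j'},o_{j+1+\delta_i})$ are $t$-edges. Then~\eqref{eq:less} gives
$j<j'+1-\delta_i$ and $j'<j+1+\delta_i$. Hence $j'=j+\delta_i$, as required.

The states $y_k$ satisfy $\main$ and are joined by $t$-edges. So they are
pairwise distinct. Since the model is finite, the run is finite.
\end{proof}

Finite satisfiability is recursively enumerable. Hence
Proposition~\ref{prop:reduction} proves Theorem~\ref{thm:main}(2).

\section{Arbitrary Models}

In an infinite model, the backward walks in the proofs of Lemma~\ref{lem:sound}
and Proposition~\ref{prop:reduction} need not end. We can repair this when the
triangles arise from iterating a single derivation.

A \emph{loop} of $\R$ is a pair $(u,v)\in P(a,a)$, for some $a\in\Sigma$. It is
\emph{tight} if $j\le i$ holds for all $i,j$ with $(u^i,v^j)\in P(a,a)$, or if
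$i\le j$ holds for all of them. For instance, $(c,d)$ is a tight loop of
$\{cad\sqsubseteq a\}$ and of $\{cad\sqsubseteq a,\ ad\sqsubseteq a\}$.

\begin{thm}\label{thm:tight}
If a forward RBox $\R$ has a tight loop, then there is an ordered auxiliary RBox
$\Aux$ such that $\Sat(\R\cup\Aux)$ is undecidable.
\end{thm}

\begin{proof}
Reversing the left-hand sides of all axioms of $\R$ amounts to replacing its
roles by their converses. So we may assume that $(u^i,v^j)\in P(a,a)$ implies
$j\le i$. Let $\tau=\gamma_1\cdots\gamma_n$ be $u$ marked with $\Ls$, followed
by the reverse of $v$ marked with $\Rs$. Then $\lft(\tau^i)=u^i$ and
$\rgt(\tau^i)=v^i$. Let $\sigma:=g_{\gamma_1}\cdots g_{\gamma_n}$.

Let $\Aux$ consist of $\Aux_1$ with $b:=a$, and of the
axioms~\eqref{ax:compare} with $\sigma$ in place of $s$. Given a machine $M$
with halting state $z_{\mathrm{halt}}$, take the formulas
\eqref{m:init}--\eqref{m:step}. In them, replace $\dm s$ and $\dm{s^-}$ by the
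sequences of diamonds that traverse $\sigma$ forwards and backwards. Add the
conjunct
\begin{equation}\label{f:tight}
\UM\big(\neg z_{\mathrm{halt}}\land\dm{e_\Ls}\top\land\dm{e_\Rs}\top\land
(\num\to[e_\Ls][a][e_\Rs^-]\neg o)\big).
\end{equation}
We show that the resulting formula is satisfiable over $\R\cup\Aux$ if and only
if $M$ does not halt.

Suppose $M$ does not halt. Take states $o=o_0,o_1,\dots$ satisfying $\num$, with
a separate $\sigma$-path from each to the next. Represent the run as in
Proposition~\ref{prop:reduction}, and let $\main$ hold everywhere. Give every
state, including the states added in this way, a new successor for each of
$e_\Ls$ and $e_\Rs$. Add just the edges required by $\Aux$, and take the
$\R$-closure. Every $t$-edge has the form $(o_j,o_{j+1})$. So every link from
$o_i$ to $o$ has a word $u^{j-i}av^{j+1}$, which is not in $L(a)$. By
Lemma~\ref{lem:reading}(2), formula~\eqref{f:tight} holds. The other conjuncts
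hold by construction.

Conversely, take a model. For each state $x\ne o$ that satisfies $\num$, fix a
predecessor that satisfies $\num$ and has a $\sigma$-path to $x$. Let $\val(x)$
be the number of steps to predecessors needed to reach $o$, or $\infty$ if $o$
is never reached. Suppose $x$ satisfies $\num$, a path labelled $\sigma^k$ leads
from $o$ to $y$, and $(x,y)$ is a $t$-edge. We claim that $\val(x)<k$. If not,
the $k$-th predecessor $w$ of $x$ exists, and there is a link from $w$ to $o$
with the word $u^kav^k\in L(a)$. By Lemmas~\ref{lem:reading}(1)
and~\ref{lem:closure}(1), this contradicts~\eqref{f:tight}.

We now follow the run of $M$ as in Proposition~\ref{prop:reduction}, with the
claim in place of~\eqref{eq:less}. Let $x$ be a $v_i$-successor of $y_k$ with
finite value $j$, and let $x'$ be a $v_i$-successor of $y_{k+1}$. The second
axiom in~\eqref{ax:compare} gives $\val(x')<j+1+\delta_i$, so $\val(x')$ is
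finite. The first axiom then gives $j<\val(x')+1-\delta_i$. Hence
$\val(x')=j+\delta_i$. So every control state in the run holds somewhere in the
model. By~\eqref{f:tight}, $M$ does not halt.
\end{proof}

\section{Conclusion}
We have shown that a converse-free RBox can be admitted for finite model
reasoning in graded hybrid logic with converse, alongside ordered auxiliary
axioms, if and only if it is regular. Inclusion, reflexivity and transitivity,
as treated in~\cite{KSS11}, are special cases of the decidable side. The
conditions of~\cite{HKS06} leave out some regular RBoxes, and those
of~\cite{Kazakov10} recover their expressive power. Our result shows that, over
finite models, no non-regular converse-free RBox can be added after that. The
only property of non-regular RBoxes that the reduction uses is the existence of
large triangles, which is a statement about context-free rewriting alone.

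Three questions remain. The first is whether Theorem~\ref{thm:tight} holds for
all non-regular forward RBoxes. We do not claim that each of them has a tight
loop, and Theorem~\ref{thm:triangles} gives no control over the lengths of the
words in a triangle.

The second concerns RBoxes with converse roles, where regularity of the
languages is not the right notion. The axiom $c^-c\,a\,c^-c\sqsubseteq a$ is not
regular. But a path may step back and forth along a $c$-edge, so the axiom just
closes $a$ under the regular set of labels $(c^-c)^+a\,(c^-c)^+$. A dichotomy
for such RBoxes would have to speak about regular definability of the closure.

The third is where the boundary lies when formulas and auxiliary axioms have no
converse roles, as in the logic of~\cite{KSS11}.

\begin{thebibliography}{99}

\bibitem{BGM98}
M.~Baldoni, L.~Giordano, and A.~Martelli.
A tableau calculus for multimodal logics and some (un)decidability results.
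In \emph{Proc.\ TABLEAUX}, 1998.

\bibitem{Bednarczyk24}
B.~Bednarczyk.
Exploring non-regular extensions of propositional dynamic logic with
description-logics features.
\emph{Logical Methods in Computer Science}, 20(2), 2024.

\bibitem{Demri01}
S.~Demri.
The complexity of regularity in grammar logics and related modal logics.
\emph{Journal of Logic and Computation}, 11(6):933--960, 2001.

\bibitem{DN05}
S.~Demri and H.~de~Nivelle.
Deciding regular grammar logics with converse through first-order logic.
\emph{Journal of Logic, Language and Information}, 14(3):289--329, 2005.

\bibitem{EPR81}
A.~Ehrenfeucht, R.~Parikh, and G.~Rozenberg.
Pumping lemmas for regular sets.
\emph{SIAM Journal on Computing}, 10(3):536--541, 1981.

\bibitem{FP88}
L.~Fari\~nas del Cerro and M.~Penttonen.
Grammar logics.
\emph{Logique et Analyse}, 121--122:123--134, 1988.

\bibitem{HKS06}
I.~Horrocks, O.~Kutz, and U.~Sattler.
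The even more irresistible $\SROIQ$.
In \emph{Proc.\ KR}, 2006.

\bibitem{HS04}
I.~Horrocks and U.~Sattler.
Decidability of $\mathcal{SHIQ}$ with complex role inclusion axioms.
\emph{Artificial Intelligence}, 160:79--104, 2004.

\bibitem{JS21}
P.~Jan\v{c}ar and J.~\v{S}\'{\i}ma.
The simplest non-regular deterministic context-free language.
In \emph{Proc.\ MFCS}, 2021.

\bibitem{KSS11}
M.~Kaminski, S.~Schneider, and G.~Smolka.
Terminating tableaux for graded hybrid logic with global modalities and role
hierarchies.
\emph{Logical Methods in Computer Science}, 7(1:5):1--21, 2011.

\bibitem{Kazakov08}
Y.~Kazakov.
$\mathcal{RIQ}$ and $\SROIQ$ are harder than $\mathcal{SHOIQ}$.
In \emph{Proc.\ KR}, 2008.

\bibitem{Kazakov10}
Y.~Kazakov.
An extension of complex role inclusion axioms in the description logic $\SROIQ$.
In \emph{Proc.\ IJCAR}, 2010.

\bibitem{LLS07}
C.~L\"oding, C.~Lutz, and O.~Serre.
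Propositional dynamic logic with recursive programs.
\emph{Journal of Logic and Algebraic Programming}, 73:51--69, 2007.

\bibitem{Minsky67}
M.~L.~Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{PS84}
A.~Pillay and G.~Srour.
Closed sets and chain conditions in stable theories.
\emph{Journal of Symbolic Logic}, 49(4):1350--1362, 1984.

\bibitem{PH05}
I.~Pratt-Hartmann.
Complexity of the two-variable fragment with counting quantifiers.
\emph{Journal of Logic, Language and Information}, 14(3):369--395, 2005.

\bibitem{Rudolph16}
S.~Rudolph.
Undecidability results for database-inspired reasoning problems in very
expressive description logics.
In \emph{Proc.\ KR}, 2016.

\bibitem{ZKL17}
G.~Zetzsche, D.~Kuske, and M.~Lohrey.
On Boolean closed full trios and rational Kripke frames.
\emph{Theory of Computing Systems}, 60(3):438--472, 2017.

\end{thebibliography}

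\end{document}
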